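\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Skew and reflected SPDEs: a pathwise comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Labb\'e, Le Guerch and Zambotti: the stationary skew stochastic heat equation converges in law to the stationary reflected one when the skewness tends to infinity. The two invariant measures are coupled by a cyclic shift of a Brownian excursion, and the two dynamics are then compared by the maximum principle. The proof requires no tightness estimate and no convergence of the drifts.
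\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The skew and the reflected heat equation}
A Brownian motion that is pushed at the origin by $\beta$ times its symmetric local time is called skew, and for $\beta=1$ it is the reflected Brownian motion \cite{HS}. Both processes have counterparts driven by a space-time white noise $\dot W$ on $[0,\infty)\times[0,1]$. The first is the skew stochastic heat equation
\begin{equation}\label{eq:skew}
\partial_t u^\kappa=\frac12\partial^2_{xx}u^\kappa+\kappa\delta_0(u^\kappa)+\dot W\,,\qquad u^\kappa_t(0)=u^\kappa_t(1)=0\,,
\end{equation}
with $\kappa\in\R$. It goes back to Bounebache and Zambotti \cite{BZ}, and its well-posedness is treated in \cite{ABLM,BMZ}. The second is the reflected equation of Nualart and Pardoux \cite{NP},
\begin{equation}\label{eq:reflected}
\left\{\begin{aligned}
&\partial_t u^\infty=\frac12\partial^2_{xx}u^\infty+\eta+\dot W\,,\qquad u^\infty_t(0)=u^\infty_t(1)=0\,,\\
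&u^\infty\ge0\,,\qquad \eta\ge0\,,\qquad \int u^\infty\,\dd\eta=0\,.
\end{aligned}\right.
\end{equation}
Here no finite skewness produces reflection. Labb\'e, Le Guerch and Zambotti \cite{LLZ} showed that, at equilibrium, reflection appears in the limit $\kappa\to+\infty$.

\subsection{Main results}
We reprove the three theorems of \cite{LLZ}. Write $\mathbb W_{0,0}$ for the law of the Brownian bridge on $[0,1]$, and $\mathbb P^3_{0,0}$ for that of the normalised Brownian excursion, or equivalently of the 3-Bessel bridge. Set
\begin{equation}\label{eq:Q}
\mathbb Q^\kappa(\dd w):=Z_\kappa^{-1}\exp\big(-2\kappa A(w)\big)\,\mathbb W_{0,0}(\dd w)\,,\qquad A(w):=\int_0^1\1_{(w(x)<0)}\,\dd x\,,
\end{equation}
where $Z_\kappa$ makes the total mass equal to $1$. The first two statements concern the equilibrium of \eqref{eq:skew}.

\begin{theorem}\label{thm:reversible}
The measure $\mathbb Q^\kappa$ is reversible for \eqref{eq:skew}, whatever the value of $\kappa\in\R$.
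\end{theorem}

\begin{theorem}\label{thm:static}
As $\kappa\to+\infty$, $\mathbb Q^\kappa$ converges weakly to $\mathbb P^3_{0,0}$ on $\mathcal C([0,1])$.
\end{theorem}

The limit is the invariant measure of \eqref{eq:reflected} found in \cite{Z}, a fact that we shall not use. The main theorem is the convergence of the dynamics.

\begin{theorem}\label{thm:main}
Suppose that $u^\kappa$ solves \eqref{eq:skew} with initial law $\mathbb Q^\kappa$, and that $u^\infty$ solves \eqref{eq:reflected} with initial law $\mathbb P^3_{0,0}$. Then
\[
u^\kappa\underset{\kappa\to+\infty}{\Longrightarrow}u^\infty
\]
in law in $\mathcal C([0,\infty)\times[0,1])$, for the topology of locally uniform convergence.
\end{theorem}

\subsection{Compactness versus comparison}
In \cite{LLZ}, Theorem~\ref{thm:static} is obtained by realising $\mathbb Q^\kappa$ as the bridge of a diffusion, expanding the transition densities of that diffusion, and bounding its H\"older moments uniformly. These bounds, the Lyons--Zheng decomposition and an interpolation inequality give tightness of $(u^\kappa)_\kappa$. The reflection measure is then built from the drifts by two successive extractions in a space of measures. None of these steps is needed below, because we estimate the distance to $u^\infty$ directly.

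Several of our tools come from earlier work. The link between cyclic shifts and the time that a bridge spends below zero is due to Chaumont \cite{C}, building on Vervaat \cite{V} and Biane \cite{B}. Section~\ref{sec:static} adapts the random shift argument by which Chaumont and Uribe Bravo \cite{CU} treat a bridge conditioned to stay above $-\eps$. Inequality \eqref{eq:compare} is a form of the Lipschitz estimate for the obstacle problem in \cite[Th.~1.4]{NP}, and we include a proof. Theorem~\ref{thm:reversible} is proved essentially as in \cite{LLZ}, with another mollifier. Like \cite{LLZ}, we take as given the well-posedness of \eqref{eq:skew} at fixed $\kappa$, which is recalled in Theorem~\ref{thm:wp}.

\subsection{Proof strategy}
We replace $\kappa\delta_0$ by a smooth drift $b\ge0$ that vanishes on $[0,\infty)$, and call $v$ the corresponding solution. Two observations, both independent of the size of $b$, then do the work.

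First, $v$ is pushed only upwards, and only where it is negative. It therefore solves a reflected equation whose obstacle is $\min(v,0)$, and its distance to $u^\infty$ is controlled by the initial distance and by the supremum of its negative part.

Secondly, since $b\ge0$, the process $v$ cannot fall faster than the solution of the linear equation. It is thus enough to control its negative part at finitely many times. At a fixed time, this is a question about $\mathbb Q^\kappa$, which Theorem~\ref{thm:static} answers.

\subsection{Possible extensions}
The pathwise bounds of Proposition~\ref{prop:pathwise} hold for arbitrary initial conditions. Apart from the convergence of the initial laws, equilibrium serves only to show that the negative part of $u^\kappa_t$ tends to zero in probability for each fixed $t$. The question of convergence out of equilibrium, raised in \cite{LLZ}, is thereby reduced to this one-time statement. We do not pursue it here.

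\subsection{Outline of the paper}
Theorem~\ref{thm:static} is proved in Section~\ref{sec:static}. Section~\ref{sec:SPDEs} recalls what is meant by a solution of each equation and derives Theorem~\ref{thm:reversible}. The pathwise bounds and the proof of Theorem~\ref{thm:main} are in Section~\ref{sec:dynamic}.

Throughout, $\mathcal C_0$ is the space of continuous functions on $[0,1]$ vanishing at both ends, with the supremum norm $\|\cdot\|$. The supremum norm on $[0,T]\times[0,1]$ is denoted by $\|\cdot\|_T$, and $f^-:=\max(-f,0)$.

\section{Coupling of the stationary measures}\label{sec:static}

For $w\in\mathcal C_0$ and $a\in[0,1]$, define the cyclic shift
\[
\theta_aw(x):=w(x+a \bmod 1)-w(a)\,,\qquad x\in[0,1]\,.
\]
The map $a\mapsto\theta_aw$ is continuous from $[0,1]$ to $\mathcal C_0$, and $\theta_0w=\theta_1w=w$. We use the following classical identity.

\begin{theorem}[\cite{V,B}]\label{thm:vervaat}
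If $\ex$ has law $\mathbb P^3_{0,0}$ and $U$ is an independent uniform variable on $[0,1]$, then $\theta_U\ex$ has law $\mathbb W_{0,0}$.
\end{theorem}

The weight in \eqref{eq:Q} turns out to change only the law of the shift. This gives the next statement, which contains Theorem~\ref{thm:static}.

\begin{proposition}\label{prop:coupling}
For each $\kappa>0$ there is a pair $(\xi^\kappa,\ex)$ with marginal laws $\mathbb Q^\kappa$ and $\mathbb P^3_{0,0}$ such that
\[
r_\kappa:=\E\big[1\wedge\|\xi^\kappa-\ex\|\big]\underset{\kappa\to+\infty}{\longrightarrow}0\,.
\]
\end{proposition}

\begin{proof}
\emph{Construction.} Take $(\ex,U)$ as in Theorem~\ref{thm:vervaat} and set
\[
\ell(a):=A(\theta_a\ex)=\Leb\{x:\ex(x)<\ex(a)\}\,.
\]
The zero set of the bridge $\theta_U\ex$ is a.s.\ Lebesgue-null, that is, $\Leb\{x:\ex(x)=\ex(U)\}=0$ a.s. Hence the conditional law of $\ex(U)$ given $\ex$ has no atom. Now $\ell(U)$ is the distribution function of this law evaluated at $\ex(U)$, so it is uniform on $[0,1]$ given $\ex$. Thus, almost surely,
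\[
\int_0^1\exp(-2\kappa\ell(a))\,\dd a=\frac{1-\exp(-2\kappa)}{2\kappa}\,.
\]
Taking expectations shows that this constant is $Z_\kappa$. Given $\ex$, we may therefore draw $U_\kappa\in[0,1]$ with density $Z_\kappa^{-1}\exp(-2\kappa\ell(\cdot))$, and we put $\xi^\kappa:=\theta_{U_\kappa}\ex$. For bounded measurable $F$, Theorem~\ref{thm:vervaat} gives
\[
\E[F(\xi^\kappa)]=Z_\kappa^{-1}\,\E\big[F(\theta_U\ex)\exp\big(-2\kappa A(\theta_U\ex)\big)\big]=\int F\,\dd\mathbb Q^\kappa\,.
\]

\emph{Convergence.} Let $\eps\in(0,1/2)$ and $I:=[\eps,1-\eps]$. The excursion is continuous, positive on $I$ and zero at $0$. So on $I$ we have
\[
\ell\ge c:=\Leb\{x:\ex(x)<\min\nolimits_I\ex\}>0\,,
\]
and consequently
\[
\E\big[1\wedge\|\xi^\kappa-\ex\|\,\big|\,\ex\big]\le\frac{2\kappa\exp(-2\kappa c)}{1-\exp(-2\kappa)}+\sup_{a\in[0,1]\setminus I}\|\theta_a\ex-\ex\|\,.
\]
The right-hand side vanishes when we let $\kappa\to+\infty$ and then $\eps\downarrow0$. Dominated convergence yields $r_\kappa\to0$.
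\end{proof}

\section{The equations and a one-sided approximation}\label{sec:SPDEs}

Let $(P_t)_{t\ge0}$ be the semigroup of $\frac12\partial^2_{xx}$ on $[0,1]$ with Dirichlet conditions, and let $p_t(x,y)$ be its kernel. It is a strongly continuous semigroup of positive contractions on $\mathcal C_0$. The stochastic convolution
\[
V_t(x):=\int_0^t\int_0^1p_{t-s}(x,y)\,W(\dd s,\dd y)
\]
is a continuous $\mathcal C_0$-valued process. Initial conditions always belong to $\mathcal C_0$ and are independent of $W$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(0,1)$.

\subsection{The regularised and the reflected equation}
For $b\in\mathcal C_b^\infty(\R)$, the equation
\begin{equation}\label{eq:mild}
v_t=P_tv_0+\int_0^tP_{t-s}\,b(v_s)\,\dd s+V_t
\end{equation}
has a unique continuous solution. This solution also satisfies the weak formulation: for $t\ge0$ and $\varphi\in\mathcal C^\infty([0,1])\cap\mathcal C_0$, almost surely,
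\begin{equation}\label{eq:weak}
(v_t,\varphi)=(v_0,\varphi)+\frac12\int_0^t(v_s,\varphi'')\,\dd s+\int_0^t(b(v_s),\varphi)\,\dd s+W_t(\varphi)\,.
\end{equation}
If $B'=b$, then the probability measure proportional to
\begin{equation}\label{eq:gibbs}
\exp\left(2\int_0^1B(w(x))\,\dd x\right)\mathbb W_{0,0}(\dd w)
\end{equation}
is reversible for \eqref{eq:mild}. For these standard facts, see \cite[Prop.~C.2.1 and Th.~5.3.11]{DS}.

\begin{definition}\label{def:reflected}
A solution of \eqref{eq:reflected} consists of a continuous nonnegative $\mathcal C_0$-valued process $u^\infty$ and a random measure $\eta\ge0$ on $[0,\infty)\times(0,1)$, finite on compact sets, such that $\int u^\infty\,\dd\eta=0$ a.s.\ and \eqref{eq:weak} holds with $u^\infty$ in place of $v$ and $\int_{[0,t]\times(0,1)}\varphi(x)\,\eta(\dd s,\dd x)$ in place of the term containing $b$.
\end{definition}

By \cite{NP}, for every nonnegative initial condition there is a unique solution, and it is a measurable function of the initial condition and of the noise.

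\subsection{The skew equation}
Let $\mathcal C^\alpha$ be the Besov--H\"older space $B^\alpha_{\infty,\infty}(\R)$. A sequence converges in $\mathcal C^{-1-}$ if it is bounded in $\mathcal C^{-1}$ and converges in $\mathcal C^{-1-\eps}$ for all $\eps>0$. As in \cite{ABLM,LLZ}, a continuous adapted process $u$ solves \eqref{eq:skew} if, whenever $b^n\in\mathcal C^\infty_b(\R)$ tends to $\kappa\delta_0$ in $\mathcal C^{-1-}$,
\[
\int_0^tP_{t-s}\,b^n(u_s)\,\dd s\underset{n\to\infty}{\longrightarrow}u_t-P_tu_0-V_t
\]
in probability, locally uniformly in $(t,x)$.

\begin{theorem}[\cite{BMZ}]\label{thm:wp}
Fix $\kappa\in\R$ and $u_0\in\mathcal C_0$. Equation \eqref{eq:skew} has a solution started from $u_0$, which is unique in law and Markov. If $b^n\in\mathcal C_b^\infty(\R)$ tends to $\kappa\delta_0$ in $\mathcal C^{-1-}$, then the solutions of \eqref{eq:mild} with drift $b^n$ started from $u_0$ converge to it in law in $\mathcal C([0,\infty)\times[0,1])$.
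\end{theorem}

\begin{remark}
This is the Dirichlet version of results published in \cite{ABLM}. The work \cite{BMZ} is announced as forthcoming, and we use the statement as it is quoted in \cite[Th.~3.4]{LLZ}. It is the result that defines the process $u^\kappa$ of Theorem~\ref{thm:main}, both there and here, and it gives no uniformity in $\kappa$.
\end{remark}

\subsection{Approximation and proof of Theorem~\ref{thm:reversible}}
Fix a smooth probability density $\rho$ supported in $[-1,0]$, and set
\begin{equation}\label{eq:bn}
b^n(y):=\kappa n\rho(ny)\,,\qquad n\ge1\,.
\end{equation}
These functions vanish on $[0,\infty)$. They are mollifications of $\kappa\delta_0\in\mathcal C^{-1}$, so they are bounded in $\mathcal C^{-1}$ and satisfy $\|b^n-\kappa\delta_0\|_{\mathcal C^{-1-\eps}}=O(n^{-\eps})$ for $\eps\in(0,1)$. Let $v^n$ solve \eqref{eq:mild} with drift $b^n$ and initial law $\mathbb Q^\kappa$. Integrating Theorem~\ref{thm:wp} over the initial condition, we get for fixed $\kappa$
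\begin{equation}\label{eq:approx}
v^n\underset{n\to\infty}{\Longrightarrow}u^\kappa\,,
\end{equation}
where $u^\kappa$ has initial law $\mathbb Q^\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:reversible}]
The primitives $B^n(y):=-\int_y^\infty b^n$ are bounded by $|\kappa|$ and converge at every point to $-\kappa\1_{(y<0)}$. By dominated convergence, the associated probability measures \eqref{eq:gibbs} converge to $\mathbb Q^\kappa$ in total variation. Let $\bar v^n$ be the solution with drift $b^n$ started from the $n$-th of these measures. The total variation distance between the laws of $\bar v^n$ and $v^n$ is at most that between their initial laws, so \eqref{eq:approx} also holds for $\bar v^n$. The law of $(\bar v^n_0,\bar v^n_t)$ is symmetric for every $t$, and hence so is the law of its limit $(u^\kappa_0,u^\kappa_t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:dynamic}

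\subsection{Pathwise estimates}
Put $H:=\partial_t-\frac12\partial^2_{xx}$. We first recall the weak maximum principle, in a form suited to functions that are merely continuous.

\begin{lemma}\label{lem:max}
Let $m\in\R$, and let $D$ be continuous on $[0,T]\times[0,1]$, with $D\le m$ when $t=0$ or $x\in\{0,1\}$. Suppose that $HD\le0$ in the sense of distributions on the open set
\[
O:=\{(t,x)\in(0,T)\times(0,1):D_t(x)>m\}\,.
\]
Then $D\le m$ everywhere.
\end{lemma}

\begin{proof}
Otherwise, for some $\eps>0$, the function $G:=D-\eps/(T-t)$ on $[0,T)\times[0,1]$ has $\sup G>m$. Choose $c$ with $m<c<\sup G$. The set $K:=\{G\ge c\}$ is a compact subset of $O$, and $G=c$ on its boundary. Moreover $HG\le-\eps/T^2$ on $O$. A fine enough mollification $\tilde G$ of $G$ is smooth near $K$, satisfies $H\tilde G\le-\eps/T^2$ there, and attains its maximum over $K$ at an interior point. At that point $\partial_t\tilde G=0$ and $\partial^2_{xx}\tilde G\le0$. Thus $H\tilde G\ge0$, a contradiction.
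\end{proof}

The noise will enter only through the modulus
\[
\omega_T(h):=\sup\big\{\|V_t-P_{t-s}V_s\|:\ 0\le s\le t\le T,\ t-s\le h\big\}\,.
\]
Almost surely $\omega_T(h)\to0$ as $h\downarrow0$. Indeed, $V:[0,T]\to\mathcal C_0$ is uniformly continuous with compact range, and $P_h$ tends to the identity uniformly on compact subsets of $\mathcal C_0$.

\begin{proposition}\label{prop:pathwise}
Let $b\in\mathcal C_b^\infty(\R)$ be nonnegative and vanish on $[0,\infty)$. Let $v$ solve \eqref{eq:mild} and let $(u^\infty,\eta)$ solve \eqref{eq:reflected}, with the same noise. For all $T>0$ and all integers $N\ge1$, almost surely,
\begin{align}
\|v-u^\infty\|_T&\le\|v_0-u^\infty_0\|+\|v^-\|_T\,,\label{eq:compare}\\
\|v^-\|_T&\le\max_{0\le j<N}\big\|(v_{jT/N})^-\big\|+\omega_T(T/N)\,.\label{eq:grid}
\end{align}
\end{proposition}

\begin{proof}
\emph{Proof of \eqref{eq:compare}.} Set $D:=u^\infty-v$ and subtract the two weak formulations, so that the noise cancels. By separability and right-continuity in $t$, the resulting identity holds a.s.\ for all $t$ and all $\varphi\in\mathcal C_c^\infty(0,1)$ at once. Integrate it against $\chi'(t)$, with $\chi\in\mathcal C_c^\infty(0,T)$. Since the products $\chi(t)\varphi(x)$ span a dense space of test functions, we obtain
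\[
HD=\eta-b(v)\qquad\text{in the sense of distributions on }(0,T)\times(0,1)\,.
\]
Let $m$ be the right-hand side of \eqref{eq:compare}. Then $|D|\le m$ when $t=0$ or $x\in\{0,1\}$.
\begin{itemize}
\item On $\{D>m\}$ we have $u^\infty>v+m\ge0$. Hence $\eta$ does not charge this set, and $HD=-b(v)\le0$ there.
\item On $\{-D>m\}$ we have $v>u^\infty+m\ge0$. Hence $b(v)=0$ on this set, and $H(-D)=-\eta\le0$ there.
\end{itemize}
Applying Lemma~\ref{lem:max} to $D$ and to $-D$ gives $\|D\|_T\le m$.

\emph{Proof of \eqref{eq:grid}.} Given $t\in[0,T]$, pick $s=jT/N$ with $0\le j<N$ and $0\le t-s\le T/N$. By \eqref{eq:mild} and $b\ge0$,
\[
v_t=P_{t-s}v_s+\int_s^tP_{t-r}\,b(v_r)\,\dd r+\big(V_t-P_{t-s}V_s\big)\ge-\|(v_s)^-\|-\omega_T(T/N)\,.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove convergence in law in $\mathcal C([0,T]\times[0,1])$ for each $T>0$. For this, it is enough to show that $\E[F(u^\kappa)]\to\E[F(u^\infty)]$ for every function $F$ on that space satisfying $|F(f)-F(g)|\le1\wedge\|f-g\|_T$.

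Fix $\kappa>0$ and $N\ge1$, and take the pair $(\xi^\kappa,\ex)$ of Proposition~\ref{prop:coupling} independent of $W$. Start $u^\infty$ from $\ex$, and start the solution $v^n$ with drift \eqref{eq:bn} from $\xi^\kappa$, both driven by $W$. Proposition~\ref{prop:pathwise} gives
\[
\big|\E[F(v^n)]-\E[F(u^\infty)]\big|\le r_\kappa+\sum_{j=0}^{N-1}\E\big[1\wedge\|(v^n_{jT/N})^-\|\big]+\E\big[1\wedge\omega_T(T/N)\big]\,.
\]
Let $n\to\infty$. By \eqref{eq:approx} and Theorem~\ref{thm:reversible}, each $v^n_{jT/N}$ converges in law to $\mathbb Q^\kappa$. Each term of the sum therefore tends to $\E[1\wedge\|(\xi^\kappa)^-\|]$, which is at most $r_\kappa$ because $\ex\ge0$. Using \eqref{eq:approx} on the left-hand side as well, we arrive at
\[
\big|\E[F(u^\kappa)]-\E[F(u^\infty)]\big|\le(N+1)\,r_\kappa+\E\big[1\wedge\omega_T(T/N)\big]\,.
\]
The first term tends to $0$ as $\kappa\to+\infty$, by Proposition~\ref{prop:coupling}. The second does not depend on $\kappa$ and tends to $0$ as $N\to\infty$, by dominated convergence. This proves the theorem.
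\end{proof}

\end{document}
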